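\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\im}{img}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{sdt}{Serre Duality Theorem}

\begin{document}
\title{A Short Proof of $L^2$ Serre Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the $L^2$ Serre duality theorem of Chakrabarti and Shaw, in both directions and for all closed realizations of the $\overline{\partial}$-complex. The argument rests on one identity, the one that defines $\overline{\partial}$ in the weak sense. It uses no adjoint operators, Laplacians or a priori estimates, and does not quote the closed range theorem.
\end{abstract}
\maketitle

\section{Introduction}
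Integration of wedge products pairs the Dolbeault cohomology of a complex manifold with its compactly supported cohomology. Serre \cite{serre} showed that this pairing is a duality when the exact forms are closed under limits. For a holomorphic vector bundle $E$ over a second countable complex manifold $\Omega$ of dimension $n$, his result reads as follows.

\begin{sdt}
If the $\dbar$-exact forms make up closed subspaces of the Fr\'echet spaces $\mathcal{C}^\infty_{p,q}(\Omega,E)$ and $\mathcal{C}^\infty_{p,q+1}(\Omega,E)$, then $H^{n-p,n-q}_{\rm comp}(\Omega,E^*)$ is the continuous dual of $H^{p,q}(\Omega,E)$.
\end{sdt}

In the $L^2$ theory, the role of compact supports is played by the minimal realization $\dbar_c$ of the Cauchy-Riemann operator. Chakrabarti and Shaw \cite[Theorem~2]{cs} proved that the Hodge star identifies the $L^2$ cohomologies of $\dbar$ and $\dbar_c$ exactly when $\dbar$ has closed range in two consecutive degrees. The purpose of this note is to simplify the proof of that result, which is Theorem~\ref{thm-serre} below.

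Earlier arguments are of two kinds. The first goes back to Kodaira's treatment of compact manifolds \cite{kodaira}. It is used in \cite[Proposition~1.3]{ps}, \cite[Theorem~2.3]{rup1} and \cite{cs}; see \cite{bl,bei} for its abstract form. One computes the formal adjoint of $\dbar$ in terms of the star, identifies the Hilbert space adjoints of the two realizations, and extends the formula to their domains. One then compares harmonic spaces, and quotes Banach's closed range theorem to pass from one complex to the other. The second kind follows Serre: the two complexes are shown to be transposes of each other, and an abstract duality theorem, based on the Hahn-Banach and open mapping theorems, is applied (see \cite{ls,lt,rup2,ch} for versions in various function spaces). This gives the pairing, but the statement about the star needs a further step.

We work directly with the identity
\[ \int_\Omega \dbar u\wedge v\pm\int_\Omega u\wedge\dbar_c v=0.\]
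Since it is in essence the definition of the weak derivative, one orthogonal complement shows that it characterizes both operators. This replaces the three steps concerning adjoints. Setting one of the derivatives equal to zero matches the harmonic spaces. Passing to a limit in the same identity transfers the closed range property, which replaces the appeal to Banach's theorem. The whole proof occupies $\S\S$\ref{sec-identity}--\ref{sec-cohomology}, and assumes only the two facts about Hilbert spaces stated in $\S$\ref{sec-hilbert}.

The gain is one of economy, and the individual devices are classical. Taking orthogonal complements of graphs is due to von Neumann \cite{vn}, the use of the wedge pairing to Serre, and the use of harmonic representatives to Hodge and Kodaira. Uniform boundedness is a known substitute for the open mapping theorem in Hilbert spaces: see \cite{ramm}, and especially the proof of \cite[Lemma~4.1.1]{hor}, of which our Lemma~\ref{lem-range} is a variant without the estimate.

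Definitions are collected in $\S$\ref{sec-notation}. In $\S$\ref{sec-duality} we prove the theorem, and then show that the proof covers the general realizations of \cite[Theorem~4]{cs} as well.

\section{Notation and preliminaries}\label{sec-notation}
From now on $\Omega$ is any Hermitian manifold of complex dimension $n$, the holomorphic bundle $E$ carries a Hermitian metric, and $E^*$ carries the dual metric. All integrals are over $\Omega$.

\subsection{Hilbert spaces}\label{sec-hilbert}
Inner products are linear in the first variable, and a dashed arrow denotes an operator defined on a subspace. We use the following facts (see \cite[Theorems 12.4, 12.5 and 2.8]{rudin}).
\begin{itemize}
\item \emph{The projection theorem.} A Hilbert space is the direct sum of any closed subspace $M$ and $M^\perp$. Consequently $M^{\perp\perp}=M$, and every continuous linear functional is the inner product with a unique vector (Riesz).
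\item \emph{The Banach-Steinhaus theorem.} If a sequence of continuous linear functionals on a Hilbert space converges at every point, its limit is continuous.
\end{itemize}

\subsection{Forms and the Hodge star}
Let $L^2_{p,q}(E)$ be the space of square integrable $E$-valued $(p,q)$-forms on $\Omega$, taken to be zero if $q<0$ or $q>n$. A \emph{test form} is a smooth form with compact support. The Hodge star
\[ \star:L^2_{p,q}(E)\to L^2_{n-p,n-q}(E^*)\]
is defined at each point $x$ by $f\wedge\star h=\ip{f}{h}_x\,dV$. In unitary frames it sends each basic monomial to the complementary one, up to a factor of modulus one. It is therefore a conjugate-linear isometric bijection, and
\begin{equation}\label{eq-star}
\int f\wedge g=\ip{f}{\star^{-1}g}=\ip{g}{\star f}
\end{equation}
for $f\in L^2_{p,q}(E)$ and $g\in L^2_{n-p,n-q}(E^*)$. By Riesz's theorem, a continuous linear functional on a closed subspace of either space is thus given by integration against a form in the other.

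\subsection{The two realizations}
The \emph{maximal realization} $\dbar$ acts in the sense of distributions. That is, for $u\in L^2_{p,q}(E)$ and $f\in L^2_{p,q+1}(E)$, the equation $\dbar u=f$ means that
\begin{equation}\label{eq-weak}
\int f\wedge\phi+(-1)^{p+q}\int u\wedge\dbar\phi=0
\end{equation}
for all $E^*$-valued test forms $\phi$ of bidegree $(n-p,n-q-1)$.\footnote{In \cite{cs} this is written $\ip{u}{\vartheta\psi}=\ip{f}{\psi}$ for test forms $\psi$, with $\vartheta$ the formal adjoint. The conditions agree: for $\phi=\star\psi$, both $\ip{u}{\vartheta\psi}$ and $-(-1)^{p+q}\int u\wedge\dbar\phi$ are continuous in $u$, and both equal $\ip{\dbar u}{\psi}$ when $u$ is a test form.} For smooth $u$ this is Stokes' formula for $u\wedge\phi$. The graph of $\dbar$ is clearly closed. The \emph{minimal realization} $\dbar_c$ is the restriction of $\dbar$ whose graph is the closure of the set of pairs $(\phi,\dbar\phi)$, with $\phi$ a test form. We shall apply $\dbar$ to $E$-valued forms and $\dbar_c$ to $E^*$-valued forms.

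Both operators define complexes. For $\dbar$, take $\phi=\dbar\psi$ in \eqref{eq-weak}. For $\dbar_c$, note that $(\phi_k,\dbar\phi_k)\to(v,g)$ implies $(\dbar\phi_k,0)\to(g,0)$.

\subsection{Cohomology and harmonic forms}
Fix $0\le p,q\le n$. Let $B\subset Z$ be the spaces of exact and closed forms for $\dbar$ in $L^2_{p,q}(E)$, and let $B_c\subset Z_c$ be those for $\dbar_c$ in $L^2_{n-p,n-q}(E^*)$. The subspaces $Z$ and $Z_c$ are closed. The cohomology spaces are
\[ H^{p,q}_{L^2}(\Omega,E)=Z/B,\qquad H^{n-p,n-q}_{c,L^2}(\Omega,E^*)=Z_c/B_c,\]
and the harmonic spaces are\footnote{These are the kernels of the two Laplacians, as in \cite{cs}. Indeed $B^\perp=\ker\dbar^*$ by the definition of the adjoint, and $\ip{\Box f}{f}=\|\dbar f\|^2+\|\dbar^*f\|^2$; likewise for $\dbar_c$. We do not use this description.}
\[ \mathcal{H}=Z\cap B^\perp,\qquad \mathcal{H}_c=Z_c\cap B_c^\perp.\]
The maps $\eta:\mathcal{H}\to Z/B$ and $\eta_c:\mathcal{H}_c\to Z_c/B_c$ send a form to its class.

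\section{Duality}\label{sec-duality}
\subsection{The basic identity}\label{sec-identity}
Let $\Gamma$ and $\Gamma_c$ be the graphs of
\begin{equation}\label{eq-ops}
\dbar:L^2_{p,q}(E)\dashrightarrow L^2_{p,q+1}(E),\qquad
\dbar_c:L^2_{n-p,n-q-1}(E^*)\dashrightarrow L^2_{n-p,n-q}(E^*).
\end{equation}
In this subsection $q=-1$ is also allowed. Put $\epsilon=(-1)^{p+q}$. For pairs $(u,f)$ and $(v,g)$ in the respective product spaces, consider the equation
\begin{equation}\label{eq-basic}
\int f\wedge v+\epsilon\int u\wedge g=0.
\end{equation}

\begin{prop}\label{prop-basic}\hfill
\begin{enumerate}
\item[(a)] $(u,f)\in\Gamma$ if and only if \eqref{eq-basic} holds for all $(v,g)\in\Gamma_c$.
\item[(b)] $(v,g)\in\Gamma_c$ if and only if \eqref{eq-basic} holds for all $(u,f)\in\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is the definition \eqref{eq-weak}, extended by continuity. By \eqref{eq-star}, the left side of \eqref{eq-basic} is the inner product of $(v,g)$ with $J(u,f)=(\star f,\epsilon\star u)$. As $J$ is bijective, (a) says that $J\Gamma=\Gamma_c^\perp$. Hence $\Gamma_c=(J\Gamma)^\perp$, which is (b).
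\end{proof}

\subsection{Closed ranges}
\begin{lemma}\label{lem-range}
If one of the operators \eqref{eq-ops} has closed range, so does the other.
\end{lemma}
\begin{proof}
Suppose that $\im\dbar$ is closed, and let $\dbar_cv_k\to g$. For each $(u,f)\in\Gamma$,
\[ \int f\wedge v_k=-\epsilon\int u\wedge\dbar_cv_k\longrightarrow-\epsilon\int u\wedge g.\]
So the functionals $f\mapsto\int f\wedge v_k$ converge at every point of the Hilbert space $\im\dbar$. By Banach-Steinhaus their limit is continuous, and so equals $f\mapsto\int f\wedge v$ for some $v\in L^2_{n-p,n-q-1}(E^*)$. Then \eqref{eq-basic} holds for all $(u,f)\in\Gamma$, and (b) gives $g=\dbar_cv$.

The converse is symmetric. If $\im\dbar_c$ is closed and $\dbar u_k\to f$, the functionals $g\mapsto\int u_k\wedge g$ converge pointwise on $\im\dbar_c$. Their limit is represented by a form $u$, and (a) gives $f=\dbar u$.
\end{proof}

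\subsection{Duality of cohomologies}\label{sec-cohomology}
\begin{theorem}[Chakrabarti-Shaw]\label{thm-serre}
The following conditions are equivalent.
\begin{enumerate}
\item Both operators in
\[ L^2_{p,q-1}(E)\stackrel{\dbar}{\dashrightarrow}L^2_{p,q}(E)\stackrel{\dbar}{\dashrightarrow}L^2_{p,q+1}(E)\]
have closed range.
\item The map
\[ \tau=\eta_c\circ\star\circ\eta^{-1}:H^{p,q}_{L^2}(\Omega,E)\to H^{n-p,n-q}_{c,L^2}(\Omega,E^*)\]
is defined and bijective.
\end{enumerate}
When they hold, both cohomologies are Hilbert spaces in the quotient norm, $\tau$ is a conjugate-linear isometry, and the pairing $([f],[g])\mapsto\int f\wedge g$ identifies $H^{n-p,n-q}_{c,L^2}(\Omega,E^*)$ with the dual of $H^{p,q}_{L^2}(\Omega,E)$.
\end{theorem}
\begin{proof}
Put $f=0$ in Proposition~\ref{prop-basic}(a). Next put $g=0$ in (b), with $q-1$ in place of $q$. In view of \eqref{eq-star}, the two statements become
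\begin{equation}\label{eq-perp}
\star Z=B_c^\perp,\qquad \star(B^\perp)=Z_c.
\end{equation}
Intersecting them gives $\star\mathcal{H}=\mathcal{H}_c$. Thus (2) holds exactly when $\eta$ and $\eta_c$ are both bijective.

The projection theorem, applied in $Z$, gives $Z=\mathcal{H}\oplus\overline{B}$. So $\eta$ is bijective if and only if $B=\overline{B}$, and it is then an isometry. The same is true of $\eta_c$ and $B_c$. Now $B$ is the range of the first operator in (1), and by Lemma~\ref{lem-range}, $B_c$ is closed if and only if the second has closed range. Hence (1) and (2) are equivalent, and they make $\tau$ a conjugate-linear isometry of Hilbert spaces.

Finally, by \eqref{eq-perp} the pairing vanishes on $Z\times B_c$ and on $B\times Z_c$, so it is defined on classes. For $f,h\in\mathcal{H}$, its value on $[f]$ and $\tau[h]$ is $\int f\wedge\star h=\ip{f}{h}$. The last assertion is therefore Riesz's theorem for $\mathcal{H}$.
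\end{proof}

\subsection{Duality of other realizations}
Let $D:L^2_{p,q}(E)\dashrightarrow L^2_{p,q+1}(E)$ be, in each bidegree, a closed operator lying between the minimal and maximal realizations. Assume that $\im D\subset\ker D$, so that the cohomology $H^{p,q}_{L^2}(\Omega,E;D)$ is defined.

Let $\Gamma$ now denote the graph of $D$, and set $\Gamma^\vee=(J\Gamma)^\perp$. This closed subspace contains $\Gamma_c$, by Proposition~\ref{prop-basic}. Since $\Gamma$ contains $(\phi,\dbar\phi)$ for every test form $\phi$, each $(v,g)\in\Gamma^\vee$ satisfies $\dbar v=g$ in the sense of distributions. So $\Gamma^\vee$ is the graph of a closed realization $D^\vee$ on $E^*$-valued forms. It is the dual realization of \cite{cs}: by \eqref{eq-star} it equals $-\epsilon\star D^*\star^{-1}$, and $-\epsilon\star^{-1}$ is the Hodge star of $E^*$ in bidegree $(n-p,n-q-1)$.

\begin{theorem}
The operator $D^\vee$ defines a complex, and Theorem~\ref{thm-serre} holds with $D$ and $D^\vee$ in place of $\dbar$ and $\dbar_c$.
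\end{theorem}
\begin{proof}
Proposition~\ref{prop-basic} holds for $\Gamma$ and $\Gamma^\vee$: part (b) is the definition of $\Gamma^\vee$, and (a) follows because $J\Gamma$ is closed. Define $B,Z$ using $D$, and $B_c,Z_c$ using $D^\vee$. Then \eqref{eq-perp} follows as before, and $B\subset Z$ gives
\[ B_c\subset(\star Z)^\perp=\star(Z^\perp)\subset\star(B^\perp)=Z_c.\]
So $D^\vee$ defines a complex. The proofs of Lemma~\ref{lem-range} and Theorem~\ref{thm-serre} used no other property of the two closed operators.
\end{proof}

\end{document}
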